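\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\tol}{\Delta_{\mathrm{tol}}}

\title{The conformal barycenter of every stable measure\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cantarella and Schumacher proved that a regularized Newton method in hyperbolic space converges to the conformal barycenter of every stable measure on a sphere. Their theorem gives no bound on the number of steps, and its rate constant depends on the measure. We remove the dependence on the measure altogether. We construct a starting point from which the hyperbolic error after $k_0+j$ steps is at most $2^{-2^j}$, with one $k_0$ for all stable measures in all dimensions. For $n$ weighted points in $\R^d$, this gives a deterministic algorithm that reaches error $\eta$ in $O(nd\log(1/\eta))$ arithmetic operations and square roots, or in $O(n\log\log(1/\eta))$ for fixed $d$, however ill-conditioned the input is.

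From an arbitrary starting point, we show that the method needs $O(\log(1/\varepsilon\delta)+\log\log(1/\eta))$ steps, where $\varepsilon$ and $\delta$ quantify stability, and that the first term is sharp. This settles a problem left open by Cantarella and Schumacher. Our starting point is built from medians. We prove that no deterministic method which only evaluates integrals against the measure has a uniform bound.

\medskip\noindent\textbf{MSC-2020 classification:} 65D18, 65E10, 53-08, 68Q25
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on the sphere at infinity of the Poincar\'e ball. At each point $w$ of the ball, let $V_x(w)$ be the unit vector pointing toward the boundary point $x$. Douady and Earle \cite{DE} introduced the \emph{conformal barycenter} of $\mu$, the point $w_*$ at which
\[
\textstyle F(w):=\int V_x(w)\dmu(x)
\]
vanishes. It exists and is unique when $\mu$ is \emph{stable}, that is, when every atom has mass less than $1/2$. A M\"obius transformation that sends $w_*$ to the origin also moves the center of mass of $\mu$ to the origin. This is how the barycenter closes polygons in the construction of Kapovich and Millson \cite{KM}. It is also the maximum likelihood estimator for the spherical Cauchy family \cite{KMc}.

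Iterations for computing $w_*$ on the circle were analyzed by Abikoff and Ye \cite{AY} and by Okamura and Otobe \cite{OO}. The closest work to ours is that of Cantarella and Schumacher \cite{CS}, who use Newton's method in the hyperbolic metric. They obtain linear running time under a Newton--Kantorovich condition, which holds for most $n$-atom measures but not for all. Their main theorem \cite[Theorem 5.9]{CS} says that a regularized method with line search converges for every stable $\mu$, eventually quadratically, with a constant depending on $\mu$. They leave open the problem of bounding its running time in terms of their stability parameters $\varepsilon$ and $\delta$.

Bounds that do not depend on the geometry of the input have come from scaling algorithms. Spalding-Jamieson and Stock \cite[Lemma 3.2]{SS} use matrix scaling to reach $|F|\le 10^{-2}$ for $n$ distinct points of equal weight in $O(n^2d+n^{10})$ operations. On the circle, centering is a case of frame scaling, for which Dadush and Ramachandran \cite{DR} give a strongly polynomial algorithm. Both results control a residual, and a small residual does not force $w$ to be near $w_*$. Second-order methods for more general scaling problems \cite{BFG} have bounds that grow with the distance to a solution. For general geodesically convex functions on hyperbolic space such growth is unavoidable \cite{HM,CB,Cr,Wu}.

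Our main result (Theorem~\ref{thm:main}) is a bound that is the same for every stable measure. For $n$ weighted points on the unit sphere of $\R^d$ and $0<\eta\le 1/4$, it produces a point within hyperbolic distance $\eta$ of $w_*$ in
\begin{equation}\label{eq:cost}
O\Big(nd\cdot\min\Big\{\log\tfrac1\eta,\ \min(n,d)\,\log\log\tfrac1\eta\Big\}\Big)
\end{equation}
operations, with an absolute implied constant. For fixed $\eta$ this is linear in the size of the input. An \emph{operation} is an exact addition, subtraction, multiplication, division, comparison or square root of real numbers. The geometric reason for the bound is that $-\nabla F$ has at most one small eigenvalue. When it has one, $\mu$ is concentrated near the two ends of a geodesic, and medians locate that geodesic accurately enough.

Section~\ref{sec:background} collects estimates along geodesics. In Section~\ref{sec:newton} we bound the running time of the method of \cite{CS} from any starting point, and show that its asymptotic constant is at most $1$ (Theorem~\ref{thm:first}). Section~\ref{sec:lower} shows that both results are sharp, and that a uniform bound requires more than derivatives of the potential. Section~\ref{sec:start} constructs the starting point and proves the main theorem.

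\section{Background}\label{sec:background}

Let $H$ be a separable real Hilbert space of dimension at least $2$. Let $\B$ be its open unit ball with the Poincar\'e metric $g$ of curvature $-1$ and distance $d_g$, and let $\Sph$ be its unit sphere. Throughout, $\mu$ is a stable Borel probability measure on $\Sph$. It has a unique conformal barycenter $w_*$ by \cite[Theorem 5.9]{CS}. The formulas recalled in the next subsection are from \cite[Sections 2, 3.1 and 5.1]{CS}.

\subsection{Shifts, directors and the potential}

The \emph{shift}
\[
\sigma_w(z)=\frac{(1-|w|^2)(z-w)-|z-w|^2\,w}{1-2\ip{w,z}+|w|^2|z|^2}
\]
is an isometry of $\B$ that sends $w$ to $0$, has inverse $\sigma_{-w}$, and extends to $\Sph$. We identify $T_w\B$ isometrically with $H$ by means of $2\,\mathrm{d}\sigma_w$. Then $V_x(w)=\sigma_w(x)$, and $\exp_w(tX)=\sigma_{-w}(\tanh(t/2)X)$ for unit $X$. The \emph{visual distance} of $x,y\in\Sph$ from $w$ is
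\begin{equation}\label{eq:visual}
|x-y|_w:=|V_x(w)-V_y(w)|=\frac{(1-|w|^2)\,|x-y|}{|x-w|\,|y-w|}.
\end{equation}
Hence cross ratios of visual distances do not depend on $w$. Moreover $|x-y|_{w'}\le e^{d_g(w,w')}|x-y|_w$, as one sees by shifting $w$ to $0$.

We have $\nabla_XV_x=\ip{V_x,X}V_x-X$. The field $F$ is the negative gradient of the convex \emph{potential} $\Psi(w)=\int\log\frac{|x-w|^2}{1-|w|^2}\dmu(x)$, whose Hessian is
\[
\textstyle A(w)=-\nabla F(w)=I-\int V_x(w)\otimes V_x(w)\dmu(x).
\]
The integral has trace $1$, so $A(w)$ has a smallest eigenvalue $\lambda(w)$. It is positive because $\mu$ is not carried by two points. We write
\[
\lambda_*=\lambda(w_*),\qquad r(w)=d_g(w,w_*),\qquad \Delta(w)=\Psi(w)-\Psi(w_*),\qquad \|Y\|^2=\ip{AY,Y},
\]
and let $e_*$ be a unit eigenvector of $A(w_*)$ for $\lambda_*$. For unit vectors $V$ and $X$ we shall often use
\begin{equation}\label{eq:sin}
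1-\ip{V,X}^2\le\min_\pm|V\mp X|^2\le 2\,(1-\ip{V,X}^2).
\end{equation}

\subsection{The potential along a geodesic}

Let $\gamma$ be a unit speed geodesic, $\phi=\Psi\circ\gamma$, and $c_x(t)=\ip{V_x(\gamma(t)),\gamma'(t)}$. Then $c_x'=c_x^2-1$. If $\vartheta_x$ is the angle between $V_x$ and $\gamma'$ at $t=0$, this gives
\begin{equation}\label{eq:tanh}
\textstyle c_x(t)=\tanh(s_x-t),\qquad e^{-s_x}=\tan(\vartheta_x/2),\qquad \phi'(t)=\int\tanh(t-s_x)\dmu.
\end{equation}
Thus $\phi''=\int(1-c_x^2)\dmu\le1$ and $|\phi'''|\le2\phi''$. The last property is quasi-self-concordance in the sense of \cite{Bach}. Put $\varrho=-\phi'(0)$ and $h=\phi''(0)$. For $t\ge0$, integration and the inequality $e^{-2t}\ge(1-t)/(1+t)$ give
\begin{gather}
he^{-2t}\le\phi''(t)\le he^{2t},\qquad \tfrac h2(1-e^{-2t})\le\phi'(t)+\varrho\le\tfrac h2(e^{2t}-1),\label{eq:slope}\\
\phi(t)-\phi(0)\ge-\varrho t+\frac{ht^2}{2(1+t)}.\label{eq:value}
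\end{gather}
Apply these to the geodesic between $w$ and $w_*$, in both directions. Using also convexity and $\phi''\le1$, we obtain, with $r=r(w)$,
\begin{gather}
\frac{\lambda_*r^2}{2(1+r)}\le\Delta(w)\le\min\{r\,|F(w)|,\,r^2/2\},\label{eq:gap}\\
\tfrac12(1-e^{-2r})\max\{\lambda(w),\lambda_*\}\le|F(w)|\le\min\{1,r\}.\label{eq:residual}
\end{gather}
In particular,
\begin{equation}\label{eq:dist}
r\le1+2\Delta/\lambda_*,\qquad\text{and}\qquad r\le2\sqrt{\Delta/\lambda_*}\quad\text{if }\Delta\le\lambda_*/4.
\end{equation}

The next lemma is a self-concordance estimate of the kind studied on manifolds in \cite{HNW}.

\begin{lemma}\label{lem:hessian}
If $Y$ is a parallel unit field along $\gamma$, then between $\gamma(0)$ and $\gamma(t)$, $t\ge 0$, both $\|Y\|$ and $\sqrt\lambda$ change by at most $\min\{t,\sqrt h\,(e^t-1)\}$.
\end{lemma}
\begin{proof}
Let $P_x$ be the projection onto $V_x^\perp$, so that $\|Y\|^2=\int|P_xY|^2\dmu$. We have $\frac{\mathrm d}{\mathrm dt}\|Y\|^2=2\int\ip{V_x,Y}\ip{P_x\gamma',P_xY}\dmu$. By Cauchy--Schwarz, $\big|\frac{\mathrm d}{\mathrm dt}\|Y\|\big|\le\|\gamma'\|=\sqrt{\phi''}\le\min\{1,\sqrt h\,e^t\}$. Integrate, and then minimize over $Y$.
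\end{proof}

\subsection{Quantitative stability}

\begin{definition}
The measure $\mu$ is \emph{$(\varepsilon,\delta)$-stable at $w_0$} if for every unit vector $X$, the set of $x$ with $\angle(V_x(w_0),X)\le\delta$ has mass at most $(1-\varepsilon)/2$.
\end{definition}

Every stable measure has this property for some $\varepsilon,\delta>0$ \cite[Lemma 5.5]{CS}, and necessarily $\delta<\pi/2$. The bound on $r(w_0)$ in \cite[Lemma 5.8]{CS} is proportional to $1/\varepsilon$. We need a logarithmic one.

\begin{lemma}\label{lem:stable}
If $\mu$ is $(\varepsilon,\delta)$-stable at $w_0$ and $r_0=r(w_0)$, then
\[
r_0\le\log\cot(\delta/2)+\tfrac12\log(1/\varepsilon)\qquad\text{and}\qquad\lambda_*\ge2\varepsilon\sin^2(\delta/2)\,e^{-2r_0}.
\]
\end{lemma}
\begin{proof}
On the geodesic from $w_0$ to $w_*$, mass at least $(1+\varepsilon)/2$ has $s_x<s:=\log\cot(\delta/2)$. So $0=\phi'(r_0)\ge\frac{1+\varepsilon}2\tanh(r_0-s)-\frac{1-\varepsilon}2$, which is the first claim. Each of the two sets $\{x:|V_x(w_*)\mp e_*|\le2\sin(\delta/2)e^{-r_0}\}$ lies in a cap of angle $\delta$ as seen from $w_0$. Their complement therefore has mass at least $\varepsilon$, and \eqref{eq:sin} gives the second claim.
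\end{proof}

\section{Newton's method from an arbitrary starting point}\label{sec:newton}

\subsection{Basic algorithms}

All our steps use a direction $v=B^{-1}F(w)$, where $B\succeq A(w)$ is self-adjoint. If $F(w)=0$ we stay at $w$.

Fix $\alpha\ge0$ and $0<c_1<c_2<1$ with $c_1<1/2$. The \emph{line search method} of \cite{CS} takes $B=A+\alpha|F|^2I$ and $w^+=\exp_w(\tau v)$. Here $\tau>0$ is any number for which $f(\tau)=\Psi(\exp_w(\tau v))$ satisfies the Armijo and Wolfe conditions
\begin{equation}\label{eq:LS}
f(\tau)\le f(0)+c_1\tau f'(0),\qquad f'(\tau)\ge c_2f'(0),
\end{equation}
with $\tau=1$ whenever this value qualifies. (The endpoint $c_1=1/2$ is also allowed in \cite{CS}. We exclude it to ensure that unit steps are accepted near $w_*$.)

To count operations we also use the \emph{explicit step}
\begin{equation}\label{eq:EX}
w^+=\sigma_{-w}\Big(\frac{v}{2+2|v|}\Big),
\end{equation}
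an algebraic substitute for the damped step of \cite{STD}. Iterating \eqref{eq:EX} with $B=A$ will be called the \emph{explicit method}.

\subsection{Statement of first convergence theorem}

For a sequence $(w_k)$ we write $r_k=r(w_k)$, $\Delta_k=\Delta(w_k)$, and so on.

\begin{theorem}\label{thm:first}
There is a constant $C$, depending only on $\alpha,c_1,c_2$, such that for every stable $\mu$ and every $w_0\in\B$ the iterates of the line search method satisfy
\[
d_g(w_{k_0+j},w_*)\le2^{-2^j}\quad(j\ge0),\qquad\text{where}\quad k_0=\big\lceil C\big(1+r_0+\log^+(\Delta_0/\lambda_*)\big)\big\rceil.
\]
The same holds for the explicit method with an absolute constant. If $\mu$ is $(\varepsilon,\delta)$-stable at $w_0$, then $k_0=O\big(C\log\frac4{\varepsilon\delta}\big)$. Finally, unless it reaches $w_*$ exactly, the line search method satisfies
\begin{equation}\label{eq:one}
\limsup_{k\to\infty}\frac{d_g(w_{k+1},w_*)}{d_g(w_k,w_*)^2}\le1.
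\end{equation}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Progress in a single step}

We measure progress against the decrease of the quadratic model on the unit ball, as in trust region methods (compare \cite{BFG}):
\[
G(w)=\sup_{|u|\le1}\big(\ip{F,u}-\tfrac12\|u\|^2\big).
\]
Taking $u=F$ shows that $G\ge|F|^2/2$. Using \eqref{eq:value} and $u=\frac t{1+t}\gamma'(0)$, we get
\begin{equation}\label{eq:model}
\Psi(w)-\Psi(w')\le(1+d_g(w,w'))\,G(w)\qquad\text{for all }w,w'\in\B.
\end{equation}

\begin{lemma}\label{lem:size}
The line search method has $\tau\ge(1-c_2)/(1+|v|)$. For any $B\succeq A$, the explicit step has the form $\exp_w(\tau v)$ with $1/(1+|v|)\le\tau\le1$, and it satisfies the Armijo condition with $c_1=1/2$.
\end{lemma}
\begin{proof}
Use the geodesic with direction $v/|v|$ and put $t=\tau|v|$. Since $B\succeq A$, we have $\varrho\ge|v|h$. The Wolfe condition and \eqref{eq:slope} give $(1-c_2)\varrho\le\frac h2(e^{2t}-1)$. Hence $2t\ge\log(1+2(1-c_2)|v|)\ge2(1-c_2)|v|/(1+|v|)$.

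For the explicit step, $t=2\operatorname{artanh}\frac{|v|}{2+2|v|}\ge\frac{|v|}{1+|v|}$ and $e^{2t}=\big(\frac{2+3|v|}{2+|v|}\big)^2\le1+2|v|$, so $t\le|v|$. The convex function $s\mapsto-\varrho+\frac h2(e^{2s}-1)$ bounds $\phi'(s)$ from above, equals $-\varrho$ at $0$, and is nonpositive at $t$. Thus $\phi(t)-\phi(0)\le-\varrho t/2$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose $A\preceq B\preceq\Gamma(A+|F|^2I)$ with $\Gamma\ge1$. Suppose $w^+=\exp_w(\tau v)$ satisfies the Armijo condition and $\tau\ge c_3/(1+|v|)$, where $0<c_3\le1$. Then, with $\theta=c_1c_3/(10\Gamma)$,
\begin{equation}\label{eq:D}
\Psi(w)-\Psi(w^+)\ge\theta\,\big(1+d_g(w,w^+)\big)\,G(w).
\end{equation}
\end{lemma}
\begin{proof}
We have $\tau\max\{1,|v|\}\ge\max\{c_3/2,\tau|v|\}\ge\frac{c_3}4(1+\tau|v|)$. So it suffices to show
\[
G\le\tfrac52\,\Gamma\,\ip{F,v}/\max\{1,|v|\}.
\]
Let $|u|\le1$. If $|v|\le1$, we use $\|u\|^2\ge\Gamma^{-1}\ip{Bu,u}-|F|^2$. Since $B\preceq2\Gamma I$, we also have $|F|^2\le2\Gamma\ip{F,v}$. Therefore
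\[
\ip{F,u}-\tfrac12\|u\|^2\le\tfrac\Gamma2\ip{F,v}+\tfrac12|F|^2\le\tfrac32\Gamma\ip{F,v}.
\]
If $|v|>1$, put $Y=v/|v|$, $\varrho=\ip{F,Y}$ and $h=\|Y\|^2\le\varrho$. Let $Q$ be the projection onto $Y^\perp$. Then $\int|QV_x|^2\dmu=h$, so $|QF|\le\sqrt h$. From $u=\ip{u,V_x}V_x+P_xu$ we get $|Qu|\le|QV_x|+|P_xu|$. Taking $L^2(\mu)$ norms gives $|Qu|\le\sqrt h+\|u\|$. Hence
\[
\ip{F,u}-\tfrac12\|u\|^2\le\varrho+\sqrt h\,(\sqrt h+\|u\|)-\tfrac12\|u\|^2\le\varrho+\tfrac32h\le\tfrac52\varrho.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:size}, both of our methods satisfy \eqref{eq:D}.

\subsection{Counting the steps}

Inequalities \eqref{eq:model} and \eqref{eq:D} show that $O(1+r)$ steps halve $\Delta$. On its own, this suggests a product of a distance and a logarithm. The next proposition gives their sum. The idea is that a fixed fraction of the slow iterates lie near a single ray from $w_*$.

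\begin{proposition}\label{prop:count}
Let every step of $(w_k)$ satisfy \eqref{eq:D}, where $0<\theta\le1$, and let $\tol>0$. Then $\Delta_m\le\tol$ for all $m\ge C_\theta\big(1+r_0+\log^+(\Delta_0/\tol)\big)$, where $C_\theta$ depends only on $\theta$.
\end{proposition}
\begin{proof}
The $\Delta_k$ are nonincreasing. Suppose $\Delta_k>\tol$ for all $k<m$, and consider only these indices. Put $t_k=1+d_g(w_k,w_{k+1})$ and $L_k=\Delta_k/G_k$. By \eqref{eq:model}, $L_k\le1+r_k$. By \eqref{eq:D}, $t_k\le\theta^{-1}(\Delta_k-\Delta_{k+1})/G_k$. We shall bound $\sum t_k\ge m$.

Say that $k$ has \emph{level} $j$ if $2^{-j-1}\Delta_0<\Delta_k\le2^{-j}\Delta_0$. There are $J\le1+\log_2(\Delta_0/\tol)$ levels. For any set $\mathcal I$ of indices of one level,
\begin{equation}\label{eq:level}
\textstyle\sum_{k\in\mathcal I}t_k\le2\theta^{-1}\max_{k\in\mathcal I}L_k.
\end{equation}
Call $k$ \emph{flat} if $|F(w_k)|\le1/4$ and $L_k\ge20$. If $|F(w_k)|>1/4$ then $G_k>1/32$. Since $\Delta_0\le r_0$, the indices that are not flat contribute at most $T:=\theta^{-1}(32r_0+40J)$ to $\sum t_k$.

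For flat $k$, take the geodesic from $w_*$ through $w_k$ and define the \emph{shadow} $S_k=\{x:c_x(r_k)\ge-1/2\}$. Since $\int c_x(r_k)\dmu\ge-1/4$, we have $\mu(S_k)\ge1/6$.

\medskip\noindent\textbf{Claim.} \emph{Let $k<l$ be flat with $S_k\cap S_l\ne\emptyset$. Then $r_l<2r_k$. If moreover $\Delta_l\le\Delta_k/2$, then $r_k-r_l\ge L_k/4$.}

\medskip
By \eqref{eq:tanh}, each $x\in S_k$ is seen from $w_*$ at an angle at most $2\sqrt3\,e^{-r_k}$ from $w_k$. So the angle at $w_*$ between $w_k$ and $w_l$ is at most $4\sqrt3\,e^{-\rho}$, where $\rho=\min\{r_k,r_l\}$. Let $q$ be the point of the segment $[w_*,w_l]$ at distance $\rho$ from $w_*$. Since $4\sqrt3\,e^{-\rho}\sinh\rho<4$, we have $d_g(w_k,q)\le4+(r_k-r_l)^+$. By convexity, $\Delta(q)\le(\rho/r_l)\Delta_l$. If $r_l\ge2r_k$ or $\Delta_l\le\Delta_k/2$, then $\Delta(q)\le\Delta_k/2$, and \eqref{eq:model} gives $L_k/2\le5+(r_k-r_l)^+$. As $L_k\ge20$, this forces $r_k-r_l\ge L_k/4>0$. Both assertions follow.

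\medskip
We next bound $R:=\max\{r_k:k\text{ flat}\}$. Put $Z=1+r_0+T$ and $\Lambda=2+2/\theta$. The first flat index $k_1$ has $r_{k_1}\le Z$. Consecutive flat indices $k<l$ satisfy
\[
r_l\le r_k+\theta^{-1}(1+r_k)+T\le\Lambda\max\{r_k,Z\}.
\]
Let $k_{i+1}$ be the first flat index after $k_i$ with $r_{k_{i+1}}\ge2r_{k_i}$, if there is one. By induction $r_{k_i}\le(2\Lambda)^{i-1}Z$. By the claim the shadows $S_{k_i}$ are pairwise disjoint, so there are at most six of them. Hence $R\le2(2\Lambda)^5Z$.

Finally, in each level that has flat indices, choose one that maximizes $L_k$. Call the resulting set $\mathcal P$. Fix $x\in\Sph$, and list in increasing order the $k\in\mathcal P$ of even level with $x\in S_k$. From each to the next, $\Delta$ drops by a factor of at least $2$, so the claim applies. The last one has $L_k\le1+r_k\le4r_k$. By telescoping, the sum of their $L_k$ is at most $4R$. The same holds for the odd levels. Integrating over $x$ gives $\frac16\sum_{k\in\mathcal P}L_k\le8R$. With \eqref{eq:level}, we conclude that $m\le T+96R/\theta$.
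\end{proof}

\subsection{Local convergence and proof of first convergence theorem}

The right measure of error near $w_*$ is $\xi(w)=\sqrt{\Delta(w)/\lambda_*}$.

\begin{lemma}\label{lem:local}
There is $\xi_0\in(0,1/100]$, depending only on $\alpha,c_1,c_2$, such that if $\xi(w)\le\xi_0$, then the line search method takes $\tau=1$ and $\xi(w^+)\le12(6+\alpha)\,\xi(w)^2$. The explicit method satisfies the same estimate, with $\alpha=0$, when $\xi(w)\le1/100$.
\end{lemma}
\begin{proof}
Let $\xi=\xi(w)\le1/100$. By \eqref{eq:dist}, $r\le1$. On the geodesic from $w_*$ to $w$, \eqref{eq:value} gives $hr^2\le4\Delta$. By Lemma~\ref{lem:hessian}, $|\sqrt{\lambda}-\sqrt{\lambda_*}|\le2r\sqrt h\le4\xi\sqrt{\lambda_*}$, where $\lambda=\lambda(w)$. So $\lambda\ge0.92\lambda_*$.

Put $N^2=\ip{F,A^{-1}F}$ and $\beta=N/\sqrt\lambda$. Any $B\succeq A$ gives $\|v\|\le N$ and $|v|\le\beta$. By Lemma~\ref{lem:size}, the explicit step with $B=A$ lowers $\Psi$ by at least $N^2/(2+2\beta)$, and this cannot exceed $\Delta$. Hence $\beta^2/(1+\beta)\le2.2\,\xi^2$, which yields
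\[
\beta\le3\xi\qquad\text{and}\qquad N\le2\xi\sqrt{\lambda_*}.
\]

Now let $B=A+\alpha|F|^2I$. Since $|F|^2\le N^2=\beta^2\lambda$, we have $A\preceq B\preceq(1+\alpha\beta^2)A$. Let $A_s$ be the Hessian at $\exp_w(sv)$, $0\le s\le1$, transported back to $w$. By Lemma~\ref{lem:hessian}, the norm $\|Y\|$ of a parallel field changes along this segment by at most $2|Y|\,\|v\|\le2\beta\|Y\|$. Thus
\[
(1-5\beta)A\preceq A_s\preceq(1+5\beta)A.
\]
As $f'(0)=-\ip{Bv,v}$, the ratio $f''(s)/|f'(0)|$ lies between $(1-5\beta)/(1+\alpha\beta^2)$ and $1+5\beta$. So $\tau=1$ satisfies \eqref{eq:LS} once $\beta$ is small in terms of $\alpha,c_1,c_2$. This determines $\xi_0$.

For both methods we now have $1-\beta\le\tau\le1$. Transported back to $w$,
\[
\textstyle F(w^+)=(B-A)v+(1-\tau)Av+\int_0^\tau(A-A_s)v\,\mathrm ds.
\]
Its $A^{-1}$-norm is at most $(\alpha\beta^2+6\beta)N$, so $N(w^+)\le2(6+\alpha)\beta N$. Since $\Delta(w^+)\le\Delta(w)$, we have $r(w^+)\le1$. Then \eqref{eq:model} gives $\Delta(w^+)\le2G(w^+)\le N(w^+)^2$. Combining these bounds proves the lemma.
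\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $C_\alpha=12(6+\alpha)$. Apply Proposition~\ref{prop:count} with $\tol=\lambda_*\min\{\xi_0,1/(2C_\alpha)\}^2$. From step $k_0$ on, Lemma~\ref{lem:local} gives $C_\alpha\xi_{k_0+j}\le2^{-2^j}$, and $r\le2\xi$ by \eqref{eq:dist}. The bound in terms of $\varepsilon$ and $\delta$ follows from Lemma~\ref{lem:stable} and $\Delta_0\le r_0$.

It remains to prove \eqref{eq:one}. Eventually $\tau=1$. Write $w=\exp_{w_*}u$, identify tangent spaces by parallel transport, and put $A_*=A(w_*)$ and $A'=(\nabla_uA)(w_*)$. With error constants depending on $\mu$,
\[
F(w)=-A_*u-\tfrac12A'u+O(|u|^3),\qquad B=A_*+A'+O(|u|^2).
\]
So $v=-u+y+O(|u|^3)$ with $y=\frac12A_*^{-1}A'u$, and $r(w^+)=|y|+O(|u|^3)$. Differentiating $A$ and using $\int V_x\dmu=0$ at $w_*$, we find $A_*y=-\int\ip{V_x,u}^2V_x\dmu$.

We show that $|y|\le|u|^2$. Assume $y\ne0$ and put $Y=y/|y|$. Write $V_x=cY+sW$ with $W\perp Y$ a unit vector and $c^2+s^2=1$. Put $a=\ip{u,Y}$ and $b=\ip{u,W}$, so that $\ip{V_x,u}=ac+bs$. Expanding gives
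\[
\ip{V_x,u}^2c-2a\ip{V_x,u}+a^2c=s^2(-ca^2-2sab+cb^2).
\]
The quadratic form in $(a,b)$ on the right has eigenvalues $\pm1$, so the right side is at most $s^2|u|^2$ in absolute value. The last two terms on the left are linear in $V_x$ and integrate to zero. Hence $|y|\,\|Y\|^2\le|u|^2\int s^2\dmu=|u|^2\|Y\|^2$.
\end{proof}

\section{How slow can a bad starting point be?}\label{sec:lower}

In this section $H=\R^2=\mathbb C$. We first show that Theorem~\ref{thm:first} is sharp.

\begin{example}\label{ex:sharp}
Let $\varepsilon\le1/3$ and $\delta<\pi/8$. The following two measures are $(\varepsilon,\delta)$-stable at $0$. By \eqref{eq:tanh}, their barycenters lie on the positive real axis, at the stated distance $R$ from $0$.
\begin{itemize}
\item[(a)] Mass $1/4$ at each of $\pm i$ and $e^{\pm2i\delta}$. Here $R=\frac12\log\cot\delta$.
\item[(b)] Mass $(1+\varepsilon)/4$ at each of $\pm i$, and $(1-\varepsilon)/2$ at $1$. Here $R=\frac12\log(1/\varepsilon)$.
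\end{itemize}
By symmetry, iterates started at $0$ stay on the real axis. Let $m\ge1/2$ be the mass of $\{\pm i\}$. Along the axis,
\[
-\phi'(t)=m(1-\tanh t)-u(t),\qquad\phi''(t)\ge m(1-\tanh^2t),
\]
where $u$ is nonnegative and nondecreasing. For $0\le t<R$ it follows that $|v|\le1$, and that $-\phi'(t+s)\le-2e^{-2s}\phi'(t)$ for $s\ge0$. So the shortest step satisfying the Wolfe condition has length at most $\frac12\log(2/c_2)$. It also satisfies the Armijo condition, since $c_1<c_2$. A line search that takes this step whenever $\tau=1$ fails therefore advances a bounded distance per step. So does the explicit method. On one of the two measures, each needs at least a constant times $\log(1/\varepsilon\delta)-O(1)$ steps to come within distance $1$ of $w_*$.

In (b), the ratio in \eqref{eq:one} for starting points on the axis near $w_*$ tends to $|\phi'''(R)|/(2\phi''(R))=(1-\varepsilon)/(1+\varepsilon)$. So the constant $1$ cannot be lowered.
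\end{example}

The values of $\Psi$ and of all its derivatives are integrals against $\mu$. No other way of using such integrals does much better.

\begin{proposition}\label{prop:lower}
Consider a deterministic method that adaptively chooses $k\ge1$ bounded Borel functions $f_1,\dots,f_k\colon\Sph^1\to\R$, learns the exact values $\int f_j\dmu$, and outputs a point $w$. Let $\delta=\frac3{13}(4k)^{-k}$. Then $d_g(w,w_*)>1/4$ for some $\mu$ that is $(1/8,\delta)$-stable at $0$.
\end{proposition}
\begin{proof}
Put $t=1/(4k)$ and let $X_0$ consist of $13t^{-k}$ equally spaced points. After $j$ answers we maintain a set $X_j\subset X_0$ with $|X_j|\ge t^j|X_0|$. For each $x\in X_j$ we maintain a probability measure $\mu_x$ on $X_0$ that agrees with all the answers and has $\mu_x(\{x\})\ge(1-t)^j$. Initially $\mu_x$ is the unit mass at $x$.

Given the next function $f$, let $a_x=\int f\dmu_x$, and let $[a_-,a_+]$ be the convex hull of these numbers. The intervals $(1-t)a_x+t[a_-,a_+]$ lie in $[a_-,a_+]$, and each has $t$ times its length. So some number $y$ belongs to at least $t|X_j|$ of them. Answer $y$, and let $X_{j+1}$ be the set of the corresponding $x$. Replace $\mu_x$ by $(1-t)\mu_x+t\nu_x$, where $\nu_x$ is a convex combination of the two measures attaining $a_\pm$, chosen so that the new integral is $y$.

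At the end, $|X_k|\ge13$ and $\mu_x(\{x\})\ge3/4$. Among the vectors $V_x(w)$, $x\in X_k$, four lie in one quadrant. Let $\mu$ be the average of the four corresponding $\mu_x$. It agrees with all the answers and its atoms have mass at most $7/16$. A cap of angle $\delta$ contains at most one point of $X_0$, so $\mu$ is $(1/8,\delta)$-stable at $0$. By \eqref{eq:residual}, $r(w)\ge|F(w)|\ge\frac34\cos\frac\pi4-\frac14>\frac14$.
\end{proof}

Thus $\Omega(\log(1/\delta)/\log\log(1/\delta))$ integrals are necessary, while the explicit method uses $O(\log(1/\delta))$ of them to reach this accuracy.

\section{A starting point that is always good}\label{sec:start}

By Theorem~\ref{thm:first} and \eqref{eq:dist}, a uniform bound will follow if we can find $w_0$ with $\Delta(w_0)=O(\lambda_*)$. We know neither $w_*$ nor $\lambda_*$, and $\lambda_*$ may be arbitrarily small. We first prepare three tools. In this section $O(\cdot)$ hides only absolute constants. Operation counts refer to measures $\mu=\sum_{i=1}^n\omega_i\delta_{x_i}$ in $H=\R^d$.

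\subsection{Medians}

Fix an orthonormal basis of $H$. For a probability measure $\nu$ on $\Sph$, let $m_j$ be a median of the $j$th coordinate and put $m=(m_j)$. Define $p(\nu)=m/|m|$, or any unit vector if $m=0$. Weighted medians can be found in linear time by selection \cite{BFPRT}, so $p(\nu)$ costs $O(nd)$ operations. The following dimension-free property of the coordinatewise median is known; see \cite{Na}.

\begin{lemma}\label{lem:median}
If $\nu(E)\ge\frac12+\kappa$ with $\kappa>0$, then $|p(\nu)-y|\le2\kappa^{-1/2}\sup_{x\in E}|x-y|$ for every $y\in\Sph$.
\end{lemma}
\begin{proof}
The set where $|x_j-y_j|\ge|m_j-y_j|$ has mass at least $1/2$, so it meets $E$ in mass at least $\kappa$. Hence $\kappa|m_j-y_j|^2\le\int_E|x_j-y_j|^2\,\mathrm d\nu$. Sum over $j$, which also shows that $m\in H$. Finally, $|p(\nu)-m|\le|m-y|$.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $p=p(\mu)$, let $s$ be a median of $x\mapsto|x-p|$, and put $\tilde w=(1-s/2)p$. For all $0<\kappa\le1/2$ and $w\in\B$,
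\[
\Psi(w)\ge\Psi(\tilde w)-2\kappa\,d_g(\tilde w,w)-\log(10^4/\kappa).
\]
\end{lemma}
\begin{proof}
Stability gives $s>0$, so $\tilde w\in\B$. Let $\mu(E)\ge\frac12+\kappa$. Then $E$ contains points $y,y'$ with $|y-p|\le s\le|y'-p|$. By Lemma~\ref{lem:median}, $\sup_{x\in E}|x-y'|\ge s\sqrt\kappa/2$, and so $\sup_{x\in E}|x-y|\ge s\sqrt\kappa/4$. We have $1-|\tilde w|^2\ge s/2$ and $|y-\tilde w|\le3s/2$. Thus \eqref{eq:visual} gives
\[
\sup_{x\in E}|x-y|_{\tilde w}\ge\sup_{x\in E}\frac{|x-y|}{3\,(|x-y|+3s/2)}\ge\frac{\sqrt\kappa}{21}.
\]
Consequently, for any unit $X$ the set $\{x:|V_x(\tilde w)-X|\le\sqrt\kappa/50\}$ has mass less than $\frac12+\kappa$. By \eqref{eq:tanh},
\[
\textstyle\Psi(\exp_{\tilde w}tX)-\Psi(\tilde w)=\int\log\big(\frac{1-c}2e^t+\frac{1+c}2e^{-t}\big)\dmu,\qquad c=\ip{V_x(\tilde w),X}.
\]
For $t\ge0$ the integrand is at least $-t$ everywhere. Off the above set it is at least $t-\log(10^4/\kappa)$, because $(1-c)/2=|V_x(\tilde w)-X|^2/4$.
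\end{proof}

\subsection{Approximating the Hessian}

Forming $A$ costs $O(nd^2)$ operations. We can avoid this with the rank one case of the Frequent Directions sketch \cite{GLPW}, whose short analysis we include.

\begin{lemma}\label{lem:sketch}
Given $w$, one can find in $O(nd)$ operations a vector $b$ such that $B=I-b\otimes b$ satisfies $A(w)\preceq B\preceq2A(w)$. One also obtains a unit vector $e$ with $\|e\|^2\le2\lambda(w)$.
\end{lemma}
\begin{proof}
Put $y_i=V_{x_i}(w)$ and $b_0=0$. Let $\Pi_i$ be the projection onto a plane containing $b_{i-1}$ and $y_i$. By solving a $2\times2$ eigenvalue problem, write
\[
b_{i-1}\otimes b_{i-1}+\omega_i\,y_i\otimes y_i=b_i\otimes b_i+\nu_i\Pi_i,\qquad\nu_i\ge0.
\]
Put $b=b_n$ and $\Sigma=\sum\nu_i$. Summing gives $B=A+\sum\nu_i\Pi_i$, and taking traces gives $|b|^2=1-2\Sigma$. Thus $A\preceq B\preceq A+\Sigma I$, and the smallest eigenvalue of $B$ is $2\Sigma$. Therefore $2\Sigma\le\lambda+\Sigma$, that is, $\Sigma\le\lambda$. Take $e=b/|b|$, or any unit vector if $b=0$.
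\end{proof}

\subsection{Minimizing along a geodesic}

Let $\gamma$ be the geodesic from $a_-$ to $a_+$, where $a_\pm\in\Sph$ are distinct, and use the notation of \eqref{eq:tanh}. Put $\chi(u)=\operatorname{sgn}(u)(1-e^{-2|u|})$. By stability, the function $t\mapsto\int\chi(t-s_x)\dmu$ is strictly increasing and changes sign. Let $t_0$ be its zero, and define $w(a_-,a_+)=\gamma(t_0)$.

\begin{lemma}\label{lem:line}
For every $t\in\R$ we have $\Delta(w(a_-,a_+))\le30\,\big(\Delta(\gamma(t))+\phi''(t)\big)$. The point $w(a_-,a_+)$ can be computed in $O(nd)$ operations.
\end{lemma}
\begin{proof}
For $u\ge0$ we have $1-2e^{-2u}\le\tanh u\le1-e^{-2u}$. Since $\chi$ and $\tanh$ are odd, it follows that $\chi(u-1)\le\tanh u\le\chi(u+1)$ for all $u$. So $\phi'(t_0-1)\le0\le\phi'(t_0+1)$, and $\phi$ has a minimizer $\bar t$ with $|\bar t-t_0|\le1$. Put $h=\phi''(\bar t)$. By \eqref{eq:slope}, $\phi(t_0)\le\phi(\bar t)+4h\le\phi(t)+4h$. If $|t-\bar t|\le1$, then $h\le e^2\phi''(t)$. Otherwise \eqref{eq:value} gives $h\le4\Delta(\gamma(t))$. This proves the estimate.

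To compute, first apply $\sigma_z$ with $z=a/(1+\sqrt{1-|a|^2})$ and $a=(a_++a_-)/2$. This turns $\gamma$ into a diameter, with direction $X$ say. Put $T=e^{2t}$ and $q_i=e^{2s_{x_i}}=(1+\ip{x_i,X})/(1-\ip{x_i,X})$. Then $\chi(t-s_{x_i})$ equals $1-q_i/T$ if $q_i\le T$, and $T/q_i-1$ otherwise. Atoms at $a_\pm$ contribute constants.

We now prune and search as in \cite{Me}. Keep an interval containing the root, and the list of the $q_i$ in its interior. The other atoms contribute a function $\beta_1T+\beta_2+\beta_3/T$ on this interval, and we store its coefficients. Evaluating the whole sum at the median of the list lets us shrink the interval and halve the list, at a cost proportional to the length of the list. After $O(n)$ operations the list is empty, and $T$ solves an equation of degree at most two. Shift the point $\frac{\sqrt T-1}{\sqrt T+1}X$ back by $\sigma_{-z}$.
\end{proof}

\subsection{The starting point}

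Put $\zeta=10^{-7}$. The starting point $w_0$ is defined as follows.
\begin{enumerate}
\item Find the point $\tilde w$ of Lemma~\ref{lem:coarse}.
\item From $\tilde w$, take explicit steps \eqref{eq:EX} with $B=I$ until $|F|\le\zeta^2$. Call the result $\hat w$.
\item At $\hat w$, find a unit vector $e$ with $\|e\|^2\le2\lambda(\hat w)$. If $\|e\|^2\ge\zeta$, return $w_0=\hat w$.
\item Otherwise shift $\hat w$ to the origin. Let $\mu_+$ and $\mu_-$ be the shifted measure conditioned on the hemispheres $\ip{x,e}>0$ and $\ip{x,e}\le0$. Put $a_\pm=p(\mu_\pm)$.
\item Return $w_0=w(a_-,a_+)$, shifted back.
\end{enumerate}

\begin{proposition}\label{prop:start}
For every stable $\mu$, Step 2 ends after $O(1)$ iterations and $\Delta(w_0)=O(\lambda_*)$. For $n$ atoms in $\R^d$, the construction takes $O(nd)$ operations.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:size}, each iteration in Step 2 has length $t\ge\zeta^2/2$ and lowers $\Psi$ by at least $\zeta^2t/2$. Let $\ell$ be the total length of any number of these iterations. Lemma~\ref{lem:coarse} with $\kappa=\zeta^2/8$ gives $\zeta^2\ell/2\le\zeta^2\ell/4+\log(10^4/\kappa)$. So the number of iterations is $O(1)$. The operation count follows from the preceding subsections.

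By \eqref{eq:residual} and Lemma~\ref{lem:hessian},
\begin{equation}\label{eq:close}
\max\{\lambda(\hat w),\lambda_*\}\ge\zeta/2\quad\Longrightarrow\quad r(\hat w)\le4\zeta\ \text{ and }\ \big|\sqrt{\lambda(\hat w)}-\sqrt{\lambda_*}\big|\le4\zeta.
\end{equation}
If we return in Step 3, then $\lambda(\hat w)\ge\zeta/2$. So $\lambda_*\ge\zeta/4$, and $\Delta(\hat w)\le4\zeta^3\le\lambda_*$ by \eqref{eq:gap}.

From now on assume $\|e\|^2<\zeta$. Then \eqref{eq:close} gives $\lambda_*\le2\zeta$. We may assume $\hat w=0$. Write $|\cdot|_*$ for the visual distance from $w_*$. Define the caps
\[
D_\pm=\{x:|x\mp e|\le10\sqrt\zeta\},\qquad C_\pm=\{x:|V_x(w_*)\mp e_*|\le10\sqrt{\lambda_*}\}.
\]
The caps $C_\pm$ may be far smaller than the caps $D_\pm$. We shall show that the medians find them nevertheless.

\medskip\noindent\emph{The caps are heavy.} By \eqref{eq:sin} and Markov's inequality, the complements of $D_+\cup D_-$ and of $C_+\cup C_-$ each have mass at most $0.02$. Put $c=\ip{x,e}$. The masses of the two hemispheres in Step 4 differ by at most $|\int c\dmu|+\int(1-|c|)\dmu\le\zeta^2+\zeta$, so both lie in $[0.49,0.51]$. The same argument applies at $w_*$ with $e_*$. Hence each of the four caps has mass at least $0.47$.

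\medskip\noindent\emph{The caps match up.} Suppose there were points $x\in D_+\cap C_+$, $x'\in D_+\cap C_-$, $y\in D_-\cap C_+$ and $y'\in D_-\cap C_-$. The cross ratio $|x-x'|\,|y-y'|/(|x-y|\,|x'-y'|)$ would be less than $1$ as seen from $0$ and greater than $1$ as seen from $w_*$, which is impossible. So one of the four intersections is empty. After changing the sign of $e_*$ if necessary, it is $D_+\cap C_-$ or $D_-\cap C_+$. In either case both sets $E_\pm:=D_\pm\cap C_\pm$ have mass at least $0.47-0.02$. Thus $\mu_\pm(E_\pm)\ge3/4$.

\medskip\noindent\emph{The medians are accurate.} Fix $x\in E_+$ and $y\in E_-$. By Lemma~\ref{lem:median},
\[
|a_+-x|\le4\sup_{x'\in E_+}|x'-x|\le80\sqrt\zeta.
\]
In particular $|a_+-y|\ge1$. If $a_+\ne x$, choose $x'\in E_+$ with $|a_+-x|\le8|x'-x|$. Invariance of the cross ratio gives
\[
\frac{|a_+-x|_*\,|x'-y|_*}{|a_+-y|_*\,|x'-x|_*}=\frac{|a_+-x|\,|x'-y|}{|a_+-y|\,|x'-x|}\le16.
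\]
Here $|x'-y|_*\ge1$, $|a_+-y|_*\le2$ and $|x'-x|_*\le20\sqrt{\lambda_*}$. So $|a_+-x|_*\le640\sqrt{\lambda_*}$. The same argument applies to $a_-$, and we obtain
\begin{equation}\label{eq:ends}
|V_{a_\pm}(w_*)\mp e_*|\le650\sqrt{\lambda_*}\le\tfrac12.
\end{equation}

\medskip\noindent\emph{The geodesic is good.} By \eqref{eq:ends}, $a_+\ne a_-$. Let $q=\gamma(t)$ be the point nearest to $w_*$ on the geodesic between them. In the Klein model centered at $w_*$ this geodesic is a chord, so
\[
\tanh r(q)=\tfrac12|V_{a_+}(w_*)+V_{a_-}(w_*)|\le650\sqrt{\lambda_*}\le\tfrac12.
\]
Thus $\Delta(q)\le r(q)^2/2=O(\lambda_*)$. Since $V_{a_\pm}(q)=\pm\gamma'(t)$, we also get from \eqref{eq:sin} and \eqref{eq:ends}
\[
\phi''(t)\le\int\min_\pm|x-a_\pm|_q^2\dmu\le e^{2r(q)}\int\min_\pm|x-a_\pm|_*^2\dmu=O(\lambda_*).
\]
Lemma~\ref{lem:line} now gives $\Delta(w_0)=O(\lambda_*)$.
\end{proof}

\subsection{Main result: one bound for all stable measures}

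\begin{theorem}\label{thm:main}
There is an integer $k_0$, depending only on $\alpha,c_1,c_2$, with the following property. For every stable Borel probability measure $\mu$ on the unit sphere of any separable Hilbert space of dimension at least $2$, the line search method started at the point $w_0$ above satisfies
\[
d_g(w_{k_0+j},w_*)\le2^{-2^j}\qquad\text{for all }j\ge0.
\]
The same holds for the explicit method with an absolute $k_0$.

For every stable measure with $n$ atoms in $\R^d$ and every $0<\eta\le1/4$, a point $w$ with $d_g(w,w_*)\le\eta$ can be computed deterministically in
\[
O\Big(nd\cdot\min\Big\{\log\tfrac1\eta,\ \min(n,d)\,\log\log\tfrac1\eta\Big\}\Big)
\]
operations, with an absolute implied constant.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:start} and \eqref{eq:dist}, both $\Delta_0/\lambda_*$ and $r_0$ are $O(1)$. Theorem~\ref{thm:first} gives the first two assertions.

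The explicit method therefore reaches error $\eta$ in $O(\log\log(1/\eta))$ steps. One step costs $O(nd\min(n,d))$ operations: form and solve the $d\times d$ system if $d\le n$, and use the Woodbury identity if $n<d$.

Alternatively, take explicit steps with the operator $B$ of Lemma~\ref{lem:sketch}, recomputed at each iterate. Such a step costs $O(nd)$ operations, since $B^{-1}=I+b\otimes b/(1-|b|^2)$. Lemma~\ref{lem:descent} applies with $\Gamma=2$. By Proposition~\ref{prop:count} with $\tol=\lambda_*\eta^2/4$, and by \eqref{eq:dist}, $O(\log(1/\eta))$ steps suffice. In both variants the number of steps depends only on $\eta$, so no stopping test is needed.
\end{proof}

The point $w$ also solves the centering problem. By \eqref{eq:residual}, $|\sum_i\omega_i\sigma_w(x_i)|\le\eta$. By \cite[Lemma 2.2]{CS}, each $\sigma_w(x_i)$ is within angle $2\eta$ of the edge direction $\sigma_{w_*}(x_i)$ of the closed polygon.

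\begin{remark}
If randomness is allowed, Steps 1--4 can be replaced by drawing $a_-$ and $a_+$ independently from $\mu$. This gives $\Delta(w(a_-,a_+))=O(\lambda_*)$ with probability at least $1/3$. Indeed, if $\lambda_*\le2\zeta$, the two points fall in opposite caps $C_\pm$ with probability at least $2(0.47)^2$, and then \eqref{eq:ends} holds up to relabeling. Otherwise, note that $\ip{V_{a_+}(w_*),V_{a_-}(w_*)}$ has mean zero, so it is at most $1/2$ with probability at least $1/3$. In that event $\tanh r(q)\le\sqrt3/2$, and $\Delta(q)+\phi''(t)=O(1)=O(\lambda_*)$.
\end{remark}

\begin{remark}
Square roots cannot be dropped from the model. The points in Example~\ref{ex:sharp}(a) have coordinates rational in $s=\tan\delta$, and $d_g(0,w_*)=\frac12\log(1/s)$. An algorithm using a bounded number of rational operations and comparisons outputs a fixed rational function $w(s)$ for all small $s$. Then $d_g(0,w(s))=m\log(1/s)+O(1)$ for an integer $m$, so the error is unbounded.
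\end{remark}

\section{Conclusion and Future Directions}

Stability alone is enough to compute the conformal barycenter to fixed hyperbolic accuracy in linear time. The cost of further accuracy does not depend on the measure either. From an arbitrary starting point, the time needed by the method of \cite{CS} to reach quadratic convergence has worst case order $\log(1/\varepsilon\delta)$.

Several questions remain. Our absolute constants are very large, and we have not implemented the new starting point. Our operation counts assume exact real arithmetic, and a floating point analysis would have to address the loss of precision near $\Sph$ observed in \cite{CS}. We do not claim that the dependence on $\eta$ in \eqref{eq:cost} is optimal. For methods that use only integrals, a factor of $\log\log(1/\delta)$ separates Proposition~\ref{prop:lower} from Theorem~\ref{thm:first}.

\end{document}
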